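# Robust Adaptive Beamforming for General-Rank Signal Model with Positive Semi-Definite Covariance Uncertainty: A Polynomial Time Solution and Its Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** The worst-case robust adaptive beamforming (RAB) problem for the general-rank signal model is studied in its original form, in which the signal covariance matrix lies in a norm ball and must be positive semi-definite. Existing methods drop the latter constraint, move the mismatch to a factor of the matrix, or relax the problem. Whether the global optimum can be found efficiently has remained open. We show that, for every unitarily invariant norm, an optimal beamformer is a principal eigenvector of an explicit matrix that depends on three scalars. This gives an exact polynomial time algorithm for the Frobenius, spectral, nuclear, Ky Fan and rational Schatten norms, with or without bounds on the signal power. Two limits of this result are also proved. First, the Frobenius norm problem has no exact semi-definite representation of any size. Second, unitary invariance cannot be dropped. After an arbitrarily small entrywise reweighting of the Frobenius norm, the problem is NP-hard to approximate within any factor. It is also NP-hard, under randomized reductions, for every entrywise $\ell_p$ norm with $p\ne2$.

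## I. Introduction

An adaptive beamformer built on an inaccurate signal model tends to suppress the signal it should receive. Worst-case RAB guards against this by maximizing the smallest signal-to-interference-plus-noise ratio (SINR) over an uncertainty set. For point sources, this design is a convex problem for spherical uncertainty [1] and for general convex uncertainty [2].

For scattered sources, whose covariance matrix has general rank, the worst-case design was introduced in [3]. Its closed-form solution ignores the fact that a covariance matrix is positive semi-definite (PSD). In [4], the PSD property was enforced by placing the mismatch on a factor of the covariance matrix. That factorized problem has been approached by closed-form approximations [5], by the polynomial time difference-of-convex (POTDC) algorithm of Khabbazibasmenj and Vorobyov [6], and by sequential cone programming [7]. The authors of [6] argued that problems of this kind, although non-convex, may not be NP-hard.

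Factorization changes the uncertainty set, however. Huang, Vorobyov and Luo [8] therefore returned to the original problem and rewrote it as a quadratic matrix inequality (QMI) problem. They gave a semi-definite programming (SDP) relaxation with sufficient conditions for tightness, and observed that the relaxation often has a gap. The efficient computation of a global optimum is stated as unresolved in [9]. To our knowledge, it has remained so.

This paper solves the original problem and establishes the following.

1. For every unitarily invariant norm, the optimal worst-case SINR is given by an eigenvalue formula with a single non-convex scalar parameter (Theorem 1). For the standard norms of this class, an optimal beamformer can be computed exactly in polynomial time (Theorem 2). Nothing is assumed about the rank of the signal or the size of the mismatch.
2. For the Frobenius norm, no SDP whose objective is given by the data covariance matrix is exact (Theorem 3). In particular, no fixed set of additional variables and linear matrix inequalities closes the gap in [8].
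3. For natural norms that are not unitarily invariant, including norms arbitrarily close to the Frobenius norm, the problem is NP-hard (Theorem 4).

The factorized problem, and the convexity conjecture made about it in [6], concern a different uncertainty set and are not treated here.

We start from the Lagrange dual used in [8] and, for downlink beamforming, in [10]. The main new step is to reduce its matrix variable to rank two and then eliminate it by a hyperbolic rotation. Such rotations also parametrize the maximal common lower bounds of two symmetric matrices [11]. Polynomial time algorithms are known for systems with a fixed number of quadratic forms [12], but they do not apply directly to a QMI of growing order.

Section II gives the system model. Section III formulates the problem and computes the worst-case signal power. Section IV develops the method and its limits, and Section V gives two examples. Section VI concludes the paper. The proofs are collected in Section VII.

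## II. System Model and Preliminaries

An array of $M\ge2$ sensors receives $x(k)=s(k)+i(k)+n(k)$, where the desired signal, interference and noise are independent. A beamformer $w\in\mathbb C^M$ produces the output $w^Hx(k)$, with

$$\mathrm{SINR}=\frac{w^HR_{\rm s}w}{w^HR_{\rm i+n}w}.$$

Neither covariance matrix is known exactly. The matrix $R_{\rm i+n}$ is replaced by the sample covariance matrix $\hat R$. Allowing an error of norm at most $\gamma>0$ in $\hat R$ turns the denominator into $w^HAw$, where $A\triangleq\hat R+\gamma I\succ0$ [3]. The signal covariance matrix is $R_{\rm s}=B+\Delta$, where $B\succeq0$ is its presumed value and $\Delta$ is a Hermitian mismatch. If the mismatch has Frobenius norm at most $\epsilon$ and the PSD constraint is ignored, one obtains the beamformer of [3], which is a principal eigenvector of

$$A^{-1}(B-\epsilon I).\tag{1}$$

A principal eigenvector is one that belongs to the largest eigenvalue $\lambda_{\max}$. We write $\|\cdot\|$ for the Euclidean and Frobenius norms and $\|\cdot\|_\circ$ for an arbitrary unitarily invariant norm. On Hermitian matrices, the latter is a symmetric, convex and non-decreasing function of the moduli of the eigenvalues.

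A set is *semi-definite representable* if it is a projection of the solution set of a linear matrix inequality. Dual cones, affine sections and finite intersections of such sets are again semi-definite representable (see [14], [15]).

## III. Problem Formulation

Let $\epsilon>0$ and $\rho_1,\rho_2\in[0,\infty]$, and define

$$\mathcal S\triangleq\{\Delta=\Delta^H:\ \|\Delta\|_\circ\le\epsilon,\ -\rho_1\le\operatorname{tr}\Delta\le\rho_2\}.$$

The optional trace bounds express prior knowledge of the signal power. The RAB problem is

$$\mathrm{SINR}^\star\triangleq\max_{w\ne0}\frac{f(w)}{w^HAw},\qquad f(w)\triangleq\min_{\Delta\in\mathcal S,\ B+\Delta\succeq0}w^H(B+\Delta)w.\tag{2}$$

The problem of [8] is the case of the Frobenius norm with $\rho_1=\rho_2=\infty$. The function $f$ is continuous, non-negative and homogeneous of degree two.

We will see that $\mathcal S$ affects $f$ only through the planar set

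$$\mathcal K\triangleq\{(u,v)\in\mathbb R_+^2:\ \operatorname{diag}(-u,v,t,\dots,t)\in\mathcal S\text{ for some }t\ge0\}.\tag{3}$$

This set is compact and convex, and it contains $(t_0,t_0)$ for all small $t_0\ge0$. For the problem of [8], it is the quarter disc $u^2+v^2\le\epsilon^2$.

For $\sigma,u,v\ge0$, put

$$a=u+\sigma(u+v),\qquad b=v+\sigma(u+v),\qquad\kappa=\sigma(1+\sigma)(u+v)^2,$$

$$L(\sigma,u,v)\triangleq B-aI+\kappa(B+bI)^{-1}.\tag{4}$$

When $\kappa=0$, the last term is omitted, so that $L=B-uI$. When $\kappa>0$, we have $b>0$, and the identities $b-a=v-u$ and $ab-\kappa=uv$ give

$$L(\sigma,u,v)=(B-uI)(B+vI)(B+bI)^{-1}.\tag{5}$$

Since $\kappa/b\le(1+\sigma)(u+v)$, the matrix $L$ is continuous in $(u,v)\in\mathbb R_+^2$ for each fixed $\sigma$.

**Lemma 1:** For every $w$,

$$w^HL(\sigma,u,v)w=\max_{\sqrt{1+\sigma}\,x+\sqrt\sigma\,y=w}\ \big\{x^H(B-uI)x-y^H(B+vI)y\big\}.\tag{6}$$

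In particular, $w^HLw$ is convex and non-increasing in $(u,v)$. Moreover, if $R\succeq0$ and $-uI\preceq R-B\preceq vI$, then $R\succeq L(\sigma,u,v)$ for all $\sigma\ge0$.

*Proof:* See Appendix, Subsection VII-A.

Each $\sigma$ thus gives a lower bound on the signal power. The next lemma shows that these bounds capture the PSD constraint completely.

**Lemma 2:** For every $w$,

$$f(w)=\sup_{\sigma\ge0}\ \min_{(u,v)\in\mathcal K}w^HL(\sigma,u,v)w.\tag{7}$$

*Proof:* See Appendix, Subsection VII-B.

## IV. New Proposed Method

Define the one-dimensional optimal value function

$$g(\sigma)\triangleq\min_{(u,v)\in\mathcal K}\lambda_{\max}\{A^{-1}L(\sigma,u,v)\}.\tag{8}$$

By Lemma 1, evaluating $g$ is a convex problem in two real variables. The maximization and minimization in (2) cannot in general be exchanged (see Example 2). They can be exchanged once $\sigma$ is fixed.

**Lemma 3:** For every $\sigma\ge0$, problem (8) has a minimizer $(u^\star,v^\star)\neq(0,0)$. For each such minimizer, some principal eigenvector $w$ of $A^{-1}L(\sigma,u^\star,v^\star)$ satisfies

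$$\min_{(u,v)\in\mathcal K}w^HL(\sigma,u,v)w=g(\sigma)\,w^HAw.\tag{9}$$

*Proof:* See Appendix, Subsection VII-C.

**Theorem 1:** For every unitarily invariant norm,

$$\mathrm{SINR}^\star=\sup_{\sigma\ge0}\ \min_{(u,v)\in\mathcal K}\lambda_{\max}\{A^{-1}L(\sigma,u,v)\}.\tag{10}$$

If $\mathrm{SINR}^\star>0$, the supremum is attained at some $\sigma^\star$, and the eigenvector given by Lemma 3 at $\sigma^\star$ is a global maximizer of (2).

*Proof:* See Appendix, Subsection VII-D.

For the Frobenius norm without trace bounds, $\sigma=0$ gives exactly the classical beamformer (1). The whole effect of the PSD constraint is therefore to release the parameter $\sigma$. If the principal eigenvalue at the optimum is simple, the beamformer is just the principal eigenvector of $A^{-1}(B-u^\star I)(B+v^\star I)(B+b^\star I)^{-1}$, read as $A^{-1}(B-u^\star I)$ when $\sigma^\star=0$.

### A. Polynomial Time Algorithm

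Theorem 1 leads to the following procedure.

> **Algorithm 1: Globally optimal general-rank RAB**
>
> **Require:** $A$, $B$ and the set $\mathcal K$.
>
> 1. Compute $\lambda^\star=\sup_{\sigma\ge0}g(\sigma)$. If $\lambda^\star=0$, return any $w\neq0$.
> 2. Find $\sigma^\star$ with $g(\sigma^\star)=\lambda^\star$ and a non-zero minimizer $(u^\star,v^\star)$ of (8).
> 3. Compute the null space $E$ of $\lambda^\star A-L(\sigma^\star,u^\star,v^\star)$.
> 4. If $\sigma^\star=0$ or $\dim E=1$, return any non-zero $w\in E$. Otherwise, return the vector constructed in Subsection VII-C.

Call the norm *algebraic* if $\mathcal K$ can be described, in polynomial time, by a first-order formula in a bounded number of real variables whose polynomials have rational coefficients and are written densely. Every Schatten $p$-norm with fixed rational $p\ge1$ is algebraic. Indeed, its constraint in (3) is $u^p+v^p+(M-2)t^p\le\epsilon^p$, and the roots require four auxiliary variables. Every Ky Fan norm, including the spectral norm, is algebraic because its constraint consists of at most four linear inequalities.

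**Theorem 2:** Let the norm be unitarily invariant and algebraic. Let $\epsilon$, the finite trace bounds, and the real and imaginary parts of $A$ and $B$ be rational. Then Algorithm 1 can be executed deterministically in time polynomial in the bit length of the input. It returns $\mathrm{SINR}^\star$ and a global maximizer of (2) exactly, as algebraic numbers.

*Proof:* See Appendix, Subsection VII-E.

The proof uses quantifier elimination in a fixed number of variables, and the degree of the polynomial time bound is not optimized. A numerical implementation can instead search over $\ln\sigma$. By (5), an eigenvalue $r$ of $B$ gives the eigenvalue $(r-u)\theta$ of $L$, where $\theta=(r+v)/(r+b)\in[0,1]$ and $\sigma\,\partial\theta/\partial\sigma=-\theta(1-\theta)$. Hence, with $u_{\max}=\max_{\mathcal K}u$,

$$|g(\sigma)-g(\sigma')|\le\frac{\max\{\lambda_{\max}\{B\},u_{\max}\}}{4\lambda_{\min}\{A\}}\,\Big|\ln\frac\sigma{\sigma'}\Big|,\qquad\sigma,\sigma'>0.$$

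This controls the error between the points of a geometric grid for any unitarily invariant norm.

### B. Non-Existence of an Exact SDP

Tractable non-convex beamforming problems are usually SDPs in disguise. Problem (2) is an exception. Fix $B$ and $\mathcal S$, and consider the closed convex set

$$\mathcal A\triangleq\{A=A^H:\ w^HAw\ge f(w)\text{ for all }w\}.$$

For $A\succ0$, we have $\mathrm{SINR}^\star\le\lambda$ if and only if $\lambda A\in\mathcal A$.

**Theorem 3:** Consider the Frobenius norm without trace bounds, with $M=27$, $B=\operatorname{diag}(I_9,3I_9,7I_9)$ and $\epsilon^2=1003/63$. Then $\mathcal A$ is not semi-definite representable. Consequently, there is no semi-definite representable set $\mathcal W$ such that

$$1/\mathrm{SINR}^\star=\inf_{W\in\mathcal W}\operatorname{tr}\{AW\}\quad\text{for all }A\succ0.\tag{11}$$

*Proof:* See Appendix, Subsection VII-F.

After rescaling, the relaxation of [8] is the right-hand side of (11) with

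$$\mathcal W=\{W\succeq0:\ \operatorname{tr}\{BY\}-\epsilon\|Y\|\ge1\text{ for some }Y\preceq W\}.$$

Theorem 3 rules out every replacement for this set, whatever its size and however it depends on $B$ and $\epsilon$. The proof rests on Scheiderer's obstruction to semi-definite representability [14], in the form given by Fawzi [15].

### C. Hardness Without Unitary Invariance

If some sensor pairs are calibrated better than others, it is natural to measure the mismatch entrywise. Consider (2) without trace bounds, with $\|\cdot\|_\circ$ replaced by one of the norms

$$\|\Delta\|_C=\Big(\sum_{i,j}c_{ij}|\Delta_{ij}|^2\Big)^{1/2},\qquad\|\Delta\|_{\ell_p}=\Big(\sum_{i,j}|\Delta_{ij}|^p\Big)^{1/p}.$$

The weights $c_{ij}=c_{ji}$ are part of the input.

**Theorem 4:** The following statements hold.

i) Fix any rational $\delta\in(0,1]$. For $\|\cdot\|_C$ with all $c_{ij}\in\{1,1+\delta\}$, and even with $A=B=I$, it is NP-hard to decide whether $\mathrm{SINR}^\star>0$. It is also NP-hard to find $w$ with $f(w)>0$ when one exists. Hence no polynomial time algorithm achieves any finite approximation ratio unless P = NP.

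ii) Fix $p\ne2$, either rational with $p\ge1$ or infinite. For $\|\cdot\|_{\ell_p}$, it is NP-hard to decide whether $\mathrm{SINR}^\star>1$. For finite $p$, the reduction is randomized.

*Proof:* See Appendix, Subsection VII-G.

Thus the problem is tractable for all rational Schatten exponents, whereas among the entrywise norms only $p=2$ is tractable, unless NP $\subseteq$ BPP. Theorem 4 also shows that the tractability of general convex uncertainty for point sources [2] does not extend to general-rank sources.

## V. Analytical Examples

No simulations are reported. The following examples use the Frobenius norm without trace bounds and can be checked by hand.

### A. Example 1

Ignoring the PSD constraint can lose an unbounded factor. Let $B=\operatorname{diag}(1,0)$, $\epsilon=2/3$ and $A=I+\mu ee^H$, where $e=(1,-1)^T/\sqrt2$ is the direction of an interferer of power $\mu$.

Take $w_0=(1,1)^T/\sqrt2$. If $f(w_0)=0$, then $(B+\Delta)w_0=0$ for an admissible $\Delta$. In the basis $(w_0,e)$, three entries of $\Delta$ then have modulus $1/2$, so $\|\Delta\|^2\ge3/4>\epsilon^2$, which is impossible. Hence $\mathrm{SINR}^\star\ge f(w_0)>0$ for all $\mu$.

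The unit-norm beamformer (1) satisfies $w^H(B-\epsilon I)w>0$, that is, $|w_1|^2>2/3$. This forces $|e^Hw|^2>1/36$. Since $f(w)\le1$, its worst-case SINR is below $36/\mu$.

### B. Example 2

The SDP relaxation can also be off by an unbounded factor. Let $A=B=I$ and $\epsilon<1$. Then $\mathrm{SINR}^\star=1-\epsilon$. The value of the relaxation equals the minimum of $\lambda_{\max}\{A^{-1}(B+\Delta)\}$ over admissible $\Delta$ [8, Sec. V], which is $1-\epsilon/\sqrt M$. The ratio diverges as $\epsilon\to1$, already for $M=2$.

## VI. Conclusion

The general-rank RAB problem with a norm-bounded mismatch and a PSD signal covariance matrix has been solved without factorization or relaxation. For every unitarily invariant norm, the optimal beamformer is a principal eigenvector determined by three scalars. For the standard norms, it is computable exactly in polynomial time. In the Frobenius case, this holds even though the problem has no exact semi-definite representation. Convexity of the uncertainty set alone does not explain the tractability, since an arbitrarily small entrywise reweighting of the norm rules out every approximation guarantee unless P = NP.

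## VII. Appendix

### A. Proof of Lemma 1

Put $c=\sqrt{1+\sigma}$ and $s=\sqrt\sigma$, so that $c^2-s^2=1$. The pairs with $cx+sy=w$ are exactly

$$x=cw-sz,\qquad y=cz-sw,\qquad z\in\mathbb C^M,$$

and they satisfy

$$xx^H-yy^H=ww^H-zz^H.\tag{12}$$

Since $uc^2+vs^2=a$, $us^2+vc^2=b$ and $cs(u+v)=\sqrt\kappa$, the objective in (6) equals

$$w^H(B-aI)w-z^H(B+bI)z+2\sqrt\kappa\operatorname{Re}(w^Hz).$$

Its maximum over $z$ is $w^HLw$, which proves (6). The objective in (6) is affine and non-increasing in $(u,v)$, so its maximum is convex and non-increasing.

Finally, for $R$ as in the lemma, (12) gives

$$w^HRw\ge x^HRx-y^HRy\ge x^H(B-uI)x-y^H(B+vI)y.$$

Maximizing over $(x,y)$ gives $R\succeq L$. ∎

### B. Proof of Lemma 2

Denote the right-hand side of (7) by $\tilde f(w)$.

*Proof that $f\ge\tilde f$.* Let $\Delta\in\mathcal S$ with $B+\Delta\succeq0$ have eigenvalues $\delta_1\le\dots\le\delta_M$. Put $u=\max\{-\delta_1,0\}$ and $v=\max\{\delta_M,0\}$. By Lemma 1, $B+\Delta\succeq L(\sigma,u,v)$ for every $\sigma$. It therefore suffices to find $(u',v')\in\mathcal K$ with $L(\sigma,u',v')\preceq L(\sigma,u,v)$.

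Let $\bar t$ be the mean of $\max\{\delta_i,0\}$ over $1<i<M$, with $\bar t=0$ if $M=2$. Write $D(t)=\operatorname{diag}(-u,v,t,\dots,t)$. Monotonicity, symmetry and convexity of the norm give $\|D(t)\|_\circ\le\epsilon$ for $0\le t\le\bar t$. Also,

$$\operatorname{tr}D(\bar t)\ge\min\{\operatorname{tr}\Delta,0\}\ge-\rho_1.$$

If $\operatorname{tr}D(0)=v-u\le\rho_2$, then some $t\in[0,\bar t]$ satisfies both trace bounds. In this case $(u,v)\in\mathcal K$.

Otherwise $d=(v-u)/2>0$, and we take $u'=v'=(u+v)/2$. This pair lies in $\mathcal K$, with $t=0$, by symmetry and convexity of the norm. The change keeps $\kappa$ fixed, replaces $a$ by $a+d$, and replaces $b$ by

$$b-d=(\sigma+\tfrac12)(u+v)\ge\sqrt\kappa.$$

By (4), the eigenvalue of $L$ that belongs to an eigenvalue $r\ge0$ of $B$ changes by

$$-d+\frac{\kappa d}{(r+b)(r+b-d)}\le0.$$

*Proof that $f\le\tilde f$.* Dualize the PSD constraint with a multiplier $Z\succeq0$ and put $X=ww^H-Z$. Since $\mathcal S$ is compact and convex, the minimax theorem gives

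$$f(w)=\sup_{X\preceq ww^H}\phi(X),\qquad\phi(X)\triangleq\min_{\Delta\in\mathcal S}\operatorname{tr}\{(B+\Delta)X\}.$$

We show that $\phi(X)\le\tilde f(w)$ for each $X\preceq ww^H$.

Suppose first that $X\preceq0$. Taking $\Delta=0$ gives $\phi(X)\le0$. On the other hand, $L\succeq-\frac{u}{1+\sigma}I$. This is clear if $\kappa=0$. If $\kappa>0$, it follows from (5), because an eigenvalue $r<u$ of $B$ satisfies $(r+v)/(r+b)\le1/(1+\sigma)$. Letting $\sigma\to\infty$ yields $\tilde f(w)\ge0$.

Otherwise, $X$ has exactly one positive eigenvalue. Write $X=xx^H-Y$ with $x\ne0$, $Y\succeq0$ and $Yx=0$. An inequality $xx^H\preceq CC^H$ implies that $x=C\omega$ for some $\omega$ with $\|\omega\|\le1$. Applying this with $C=[\,w\ \ Y^{1/2}]$, we obtain

$$x=\alpha w+Y^{1/2}\beta,\qquad|\alpha|^2+\|\beta\|^2\le1.$$

Here $\alpha\ne0$, because $x$ is orthogonal to the range of $Y$. After changing the phase of $x$, we may assume that $0<\alpha\le1$. Put $\sigma=\alpha^{-2}-1$ and $y=-Y^{1/2}\beta/\sqrt{1-\alpha^2}$, with $y=0$ if $\alpha=1$. Then

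$$w=\sqrt{1+\sigma}\,x+\sqrt\sigma\,y,\qquad x^Hy=0,\qquad yy^H\preceq Y.$$

Now take any $(u,v)\in\mathcal K$. The set $\mathcal S$ is invariant under unitary similarity. By (3), it therefore contains a matrix $\Delta$ that satisfies $\Delta x=-ux$ and $\Delta y=vy$ and is PSD on $x^\perp$. The matrix $Y-yy^H$ is PSD and its range lies in $x^\perp$. Hence

$$\begin{aligned}\phi(X)&\le x^H(B-uI)x-y^H(B+vI)y-\operatorname{tr}\{(B+\Delta)(Y-yy^H)\}\\&\le w^HL(\sigma,u,v)w,\end{aligned}$$

where the last step uses (6). Since $\sigma$ does not depend on $(u,v)$, we conclude that $\phi(X)\le\tilde f(w)$. ∎

### C. Proof of Lemma 3

If $\sigma=0$, then $L=B-uI$. Every minimizer has $u^\star=u_{\max}>0$, and every principal eigenvector satisfies (9).

Let $\sigma>0$. If $(0,0)$ is a minimizer, then so is $(t_0,t_0)$, by the monotonicity in Lemma 1. Fix a non-zero minimizer $(u^\star,v^\star)$. Formula (5) is smooth near it, with

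$$D_1\triangleq-\frac{\partial L}{\partial u}=(1+\sigma)(B+v^\star I)^2(B+bI)^{-2},\qquad D_2\triangleq-\frac{\partial L}{\partial v}=\sigma(B-u^\star I)^2(B+bI)^{-2}.$$

Since $u^\star+v^\star>0$, we have $D_1+D_2\succ0$. Let $E$ be the principal eigenspace of $A^{-1}L(\sigma,u^\star,v^\star)$. On $E\setminus\{0\}$, the Rayleigh quotient

$$\tau(w)=\frac{w^HD_1w}{w^H(D_1+D_2)w}$$

ranges over a closed interval $[\tau_-,\tau_+]$.

The directional derivative of $\lambda_{\max}\{A^{-1}L\}$ at $(u^\star,v^\star)$ towards $(u,v)\in\mathcal K$ equals

$$\max_{w\in E,\ w^HAw=1}\big\{-(u-u^\star)w^HD_1w-(v-v^\star)w^HD_2w\big\},$$

and it is non-negative by optimality. Thus, for each $(u,v)\in\mathcal K$, some $\tau\in[\tau_-,\tau_+]$ satisfies

$$\tau(u-u^\star)+(1-\tau)(v-v^\star)\le0.\tag{13}$$

The left-hand side is affine in $\tau$ and affine in $(u,v)$. By the minimax theorem, a single $\tau\in[\tau_-,\tau_+]$ satisfies (13) for all $(u,v)\in\mathcal K$.

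Choose $w\in E$ with $\tau(w)=\tau$ as follows. Let $w_\pm$ be generalized eigenvectors for $\tau_\pm$ of the pair of forms $(D_1,D_1+D_2)$ restricted to $E$. If $\tau$ is an endpoint of the interval, take the corresponding vector. Otherwise, $w_-$ and $w_+$ are orthogonal for both forms, and we take $w=w_-+cw_+$, where $\tau(w)=\tau$ is a linear equation for $c^2>0$.

For this $w$, condition (13) is the first-order optimality condition for minimizing the convex function $w^HL(\sigma,u,v)w$ over $\mathcal K$. The minimum is therefore attained at $(u^\star,v^\star)$, where it equals $g(\sigma)w^HAw$. ∎

### D. Proof of Theorem 1

For all $w$ and $\sigma$, we have $\min_{\mathcal K}w^HLw\le g(\sigma)w^HAw$. Lemma 2 then gives $\mathrm{SINR}^\star\le\sup g$. Conversely, by Lemma 2, the vector of Lemma 3 satisfies $f(w)\ge g(\sigma)w^HAw$. This proves (10), and it proves that this vector is optimal whenever $\sigma$ maximizes $g$.

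Points with $v>0$ are dense in $\mathcal K$, and for each of them $L$ is continuous in $\sigma\in[0,\infty)$. Thus $g$ is an infimum of continuous functions and is upper semi-continuous. By (5), $L(\sigma,t_0,t_0)\to0$ as $\sigma\to\infty$ for $t_0>0$, so $\limsup_{\sigma\to\infty}g(\sigma)\le0$. A positive supremum is therefore attained. ∎

### E. Proof of Theorem 2

We use the following result [13, Chs. 13–14]. For first-order formulas over the reals with a fixed total number of variables, one can eliminate the quantifiers and compute an algebraic point of the defined set, if it is non-empty. The time is polynomial in the number, degrees and bit lengths of the polynomials.

Consider the Hermitian matrix

$$N=\begin{bmatrix}\lambda A-B+aI&\kappa I\\\kappa I&\kappa(B+bI)\end{bmatrix}.$$

We have $N\succeq0$ if and only if $\lambda A\succeq L(\sigma,u,v)$. This is immediate for $\kappa=0$ and follows from the Schur complement for $\kappa>0$. Furthermore, $N\succeq0$ if and only if all coefficients of $\det(\zeta I+N)$, as a polynomial in $\zeta$, are non-negative. These coefficients are rational polynomials of degree $O(M)$ in the four variables $(\lambda,\sigma,u,v)$. They can be computed in polynomial time by evaluating determinants on an integer grid and interpolating. Let $\Phi(\lambda,\sigma,u,v)$ denote the resulting system of inequalities.

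The condition $g(\sigma)\le\lambda$ is the formula "there exists $(u,v)\in\mathcal K$ with $\Phi(\lambda,\sigma,u,v)$." The number $\lambda^\star$ is the least $\lambda$ for which this holds for all $\sigma\ge0$. The triples required in Step 2 are those for which $\sigma\ge0$, $(u,v)\in\mathcal K\setminus\{0\}$, $\Phi(\lambda^\star,\sigma,u,v)$ holds, and $g(\sigma)\le\lambda$ fails for every $\lambda<\lambda^\star$. All these conditions are first-order formulas in a bounded number of variables. The same is true of the conditions defining the endpoints of the interval of $\tau\in[0,1]$ that satisfy (13) on all of $\mathcal K$. Hence $\lambda^\star,\sigma^\star,u^\star,v^\star$ and these endpoints can be computed jointly in polynomial time.

Steps 3 and 4 require a bounded number of null spaces, the extreme roots $\tau_\pm$ of one characteristic polynomial, a point in the intersection of two intervals, and one square root. These computations take place in a number field obtained by a bounded number of extensions, each of polynomial degree and height. Linear algebra, root isolation and comparisons in such a field take polynomial time. ∎

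### F. Proof of Theorem 3

We use [15, Theorem 3]. It states that if a finite downward closed set of monomials supports a non-negative real polynomial that is not a sum of squares, then the closed convex hull of the image of the corresponding monomial map is not semi-definite representable.

Apply this to the monomials $s^it^j$ with $0\le i,j\le4$. They support the Motzkin polynomial $s^4t^2+s^2t^4-3s^2t^2+1$, so their closed convex hull $\mathcal C$ is not representable. Let $\mathcal N$ be the cone of non-negative polynomials in the span of these monomials. Then $\mathcal C$ is the section of the dual cone $\mathcal N^*$ on which the constant coordinate equals one. Put $\Omega=(1+s^2)^2(1+t^2)^2$, and let $\mathcal N_+$ consist of those $P\in\mathcal N$ for which $P/\Omega$ is bounded away from zero. This set is dense in $\mathcal N$.

We show that the values of these polynomials are limits of rescaled slacks $w^HAw-f(w)$ with $A\in\mathcal A$.

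*Step 1: The function $f$ has a saddle.* Let $(r_1,r_2,r_3)=(1,3,7)$, and let $x_i$ be the squared norm of the $i$th block of $w$. In this step, $a$ and $b$ are free variables, and

$$\kappa=\frac{a^2+b^2-\epsilon^2}2,\qquad m_j=\sum_i\frac{x_i}{(r_i+b)^j},\qquad\Psi(a,b,x)=\sum_ir_ix_i-am_0+\kappa m_1.$$

The function $\Psi$ is stationary in $(a,b)$ when

$$am_1=m_0,\qquad bm_1=\kappa m_2.\tag{14}$$

We claim that (14), together with $b,\kappa>0$, implies $f(w)=\Psi(a,b,x)$. Put

$$z=\sqrt\kappa\,(B+bI)^{-1}w,\qquad X=ww^H-zz^H,\qquad R=B-X/m_1.$$

Then $\|w\|^2=am_1$, $\|z\|^2=bm_1$ and $w^Hz=\sqrt\kappa\,m_1$. It follows that $\|X\|=\epsilon m_1$. The matrix $B-ww^H/m_1$ has at most one negative eigenvalue, and $z$ is an eigenvector of it with eigenvalue $-b$. Adding $zz^H/m_1$ moves this eigenvalue to zero. Thus $R\succeq0$ and $Rz=0$, and $R$ is an admissible covariance matrix. Every admissible $R'$ satisfies

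$$w^HR'w\ge\operatorname{tr}\{R'X\}\ge\operatorname{tr}\{BX\}-\epsilon\|X\|=\operatorname{tr}\{RX\}=w^HRw=\Psi.$$

This proves the claim.

At $x^0=(2,4,8)$, $a=14/3$ and $b=1$, we have $\kappa=24/7$ and

$$(m_0,m_1,m_2,m_3)=(14,\ 3,\ 7/8,\ 21/64).$$

Thus (14) holds. The Hessian of $\Psi$ in $(a,b)$ is

$$H=\begin{bmatrix}m_1&-am_2\\-am_2&m_1-2bm_2+2\kappa m_3\end{bmatrix}=\begin{bmatrix}3&-49/12\\-49/12&7/2\end{bmatrix},$$

and $\det H=-889/144<0$. The $3\times2$ matrix $J$ of mixed derivatives in $x$ and $(a,b)$ has rank two, since its first two rows are $(4/3,-5/14)$ and $(1/6,1/28)$.

By the implicit function theorem, $f(w)=F(x)$ for $x$ near $x^0$, where $F$ is smooth and has Hessian $-JH^{-1}J^T$ at $x^0$. This Hessian is indefinite. Hence there are $d_1,d_2\in\mathbb R^3$ and $c_0,c_1,c_2\in\mathbb R$ such that

$$F(x^0+y_1d_1+y_2d_2)=c_0+c_1y_1+c_2y_2+y_1^2-y_2^2+O(\|y\|^3).\tag{15}$$

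*Step 2: Polynomials as penalized Hermitian forms.* Put $\xi(s,t)=(1,s,s^2)^T\otimes(1,t,t^2)^T$. For each $P\in\mathcal N_+$, fix a real symmetric matrix $G_P$ with $P=\xi(s,t)^TG_P\,\xi(s,t)$. Let $T$ be the real symmetric matrix of the form $\zeta_1^2-\zeta_0\zeta_2$.

Write a general $\xi\in\mathbb C^9$ as $(\xi_0,\xi_1,\xi_2)$ with $\xi_j\in\mathbb C^3$. For $\Lambda\ge1$, define the Hermitian forms

$$\ell_0=\|\xi_0\|^2+\|\xi_1\|^2+\Lambda^{-2}\|\xi\|^2,\qquad\ell_1=\operatorname{Re}(\xi_0^H\xi_1+\xi_1^H\xi_2),$$

$$\ell_2=\sum_j\xi_j^HT\xi_j,\qquad\ell_3=\|\xi_1\|^2+\|\xi_2\|^2,$$

and the penalty $\pi_\Lambda=\ell_3-(\ell_1^2-\ell_2^2)/\ell_0$. Completing the square gives

$$\pi_\Lambda=\min_{s\in\mathbb R}\big\{\|\xi_1-s\xi_0\|^2+\|\xi_2-s\xi_1\|^2+\Lambda^{-2}s^2\|\xi\|^2\big\}+\frac{\ell_2^2}{\ell_0}.$$

At $\xi=\xi(s,t)$ we have $\ell_2=0$, and therefore

$$0\le\Lambda\pi_\Lambda(\xi(s,t))\le s^2\|\xi(s,t)\|^2/\Lambda.\tag{16}$$

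On the unit sphere, $\pi_\Lambda$ is at least the continuous function

$$\pi=\min_\varphi\sum_{j=0}^1\|\xi_{j+1}\cos\varphi-\xi_j\sin\varphi\|^2+\tfrac12\ell_2^2,$$

which does not depend on $\Lambda$. Each zero of $\pi$ on the sphere has the form

$$\xi=(\cos^2\varphi,\ \cos\varphi\sin\varphi,\ \sin^2\varphi)^T\otimes\zeta,\qquad\zeta\ne0,\qquad\zeta^HT\zeta=0.$$

At such a point, $\xi^HG_P\xi=\zeta^HG\zeta$. Here $G$ is a real Gram matrix of the quartic $t\mapsto\cos^4\varphi\;P(\tan\varphi,t)$, extended by continuity to $\cos\varphi=0$. This quartic is at least a positive multiple of $(1+t^2)^2$. Since non-negative univariate polynomials are sums of squares, it has a positive definite Gram matrix. Any two of its real symmetric Gram matrices differ by a multiple of $T$, so $\zeta^HG\zeta>0$. By compactness, for all large $\Lambda$,

$$\xi^HG_P\xi+\Lambda\pi_\Lambda(\xi)>0\quad\text{whenever }\|\xi\|=1.\tag{17}$$

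*Step 3: Embedding in the beamforming problem.* Fix finitely many $P\in\mathcal N_+$ and a value of $\Lambda$ for which (17) holds for all of them. The form $\ell_0$ is positive definite. For small $h>0$, so are the three components of

$$x^0\ell_0+h(d_1\ell_1+d_2\ell_2).$$

Write these components as $\|N_i\xi\|^2$ with invertible $9\times9$ matrices $N_i$, and put $w(\xi)=(N_1\xi,N_2\xi,N_3\xi)\in\mathbb C^{27}$. By homogeneity and (15),

$$f(w(\xi))=c_0\ell_0+h(c_1\ell_1+c_2\ell_2)+h^2\,\frac{\ell_1^2-\ell_2^2}{\ell_0}+O_\Lambda(h^3),$$

uniformly on the unit sphere. On the range of the injective linear map $w(\cdot)$, define a Hermitian form $A_P$ by

$$w(\xi)^HA_Pw(\xi)=c_0\ell_0+h(c_1\ell_1+c_2\ell_2)+h^2\big(\ell_3+\xi^HG_P\xi/\Lambda\big).$$

Then

$$\frac\Lambda{h^2}\big[w(\xi)^HA_Pw(\xi)-f(w(\xi))\big]=\xi^HG_P\xi+\Lambda\pi_\Lambda(\xi)+O_\Lambda(h).\tag{18}$$

By (17), this is positive on the unit sphere for small $h$. Extend $A_P$ to $\mathbb C^{27}$ by a large multiple of the identity on the orthogonal complement of the range. Continuity of $f$ and compactness then give $A_P\in\mathcal A$. Moreover, by (16), the value of (18) at $\xi(s,t)$ tends to $P(s,t)$ when first $h\to0$ and then $\Lambda\to\infty$.

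*Step 4: Passing to the limit.* Suppose that $\mathcal A$ is semi-definite representable. Then there are an integer $k$ and real PSD $k\times k$ matrices $U(A)$ and $V(w)$ such that

$$w^HAw-f(w)=\operatorname{tr}\{U(A)V(w)\}\qquad\text{for all }A\in\mathcal A,\ w\in\mathbb C^{27}.$$

This is the factorization argument of [16]. The representing inequality $\mathcal L\succeq0$ can be made strictly feasible by restriction to its minimal face and to the affine hull of its solution set. SDP duality then writes each affine function that is non-negative on $\mathcal A$ as $\operatorname{tr}\{V\mathcal L\}+c$, with $V\succeq0$ and $c\ge0$. The constant is absorbed in one extra diagonal entry.

Define $S(P;s,t)=\dfrac{P(s,t)/\Omega(s,t)}{\sup(P/\Omega)}\in(0,1]$ on $\mathcal N_+\times\mathbb R^2$. By Step 3, each finite submatrix of $S$ is a limit of matrices $[\operatorname{tr}\{U_iV_j\}]$ with PSD factors of order $k$. We may assume that their entries are at most two.

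We bound these factors by a rescaling of the kind used in [17], [18]. Restrict all factors to the sum of the ranges of the $U_i$, and let $\bar U$ maximize the determinant over the convex hull of the $U_i$. Apply opposite congruences to the $U_i$ and the $V_j$ so that $\bar U=I$. First-order optimality gives $\operatorname{tr}U_i\le k$, while $\operatorname{tr}V_j=\operatorname{tr}\{\bar UV_j\}\le2$. Finally, pad the factors with zeros to order $k$.

The factors now lie in fixed compact sets. Passing to a subsequence, each finite submatrix of $S$ has an exact factorization with factors in these sets. By Tychonoff's theorem and the finite intersection property, so does $S$ itself. After undoing the normalization, we obtain PSD matrices $V(s,t)$ such that

$$\mathcal N'=\big\{P:\ \text{some }U\succeq0\text{ satisfies }P(s,t)=\operatorname{tr}\{UV(s,t)\}\text{ for all }s,t\big\}$$

contains $\mathcal N_+$. Here $P$ ranges over the span of the chosen monomials, so $\mathcal N'\subseteq\mathcal N$. The equations define a linear subspace of the finite-dimensional space of pairs $(P,U)$. Hence $\mathcal N'$ is semi-definite representable. Its dual cone is $\mathcal N^*$, so $\mathcal C$ is representable as well. This is a contradiction.

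For the last assertion, suppose that (11) holds. The set $\{A\succeq0:\operatorname{tr}\{AW\}\ge1\text{ for all }W\in\mathcal W\}$ is then representable and has the same positive definite elements as $\mathcal A$. Both sets are closed convex subsets of the PSD cone that contain such elements. They are therefore equal, which is impossible. ∎

### G. Proof of Theorem 4

Let a graph on $n$ vertices have edge set $\mathcal E$ and independence number $\alpha$. The Motzkin–Straus theorem [19] gives

$$\min_{\|w\|=1}\psi(w)=\frac1\alpha,\qquad\psi(w)\triangleq\sum_i|w_i|^4+2\sum_{\{i,j\}\in\mathcal E}|w_i|^2|w_j|^2.\tag{19}$$

i) Given the graph and an integer $k$, it is NP-hard to distinguish $\alpha\le k$ from $\alpha\ge4k$ [20]. Let $M=n$ and $A=B=I$. Set $c_{ij}=1$ if $i=j$ or $\{i,j\}\in\mathcal E$, and $c_{ij}=1+\delta$ otherwise. Choose a rational $\epsilon>0$ with

$$1+\delta-\frac\delta k\le\epsilon^2<1+\delta-\frac\delta{2k}.$$

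For a unit vector $w$, we have $\|ww^H\|_C^2=1+\delta-\delta\psi(w)$. If $\psi(w)\ge1/k$, the mismatch $\Delta=-ww^H$ is admissible and $f(w)=0$. Thus $f(w)>0$ implies $\psi(w)<1/k$. By (19), the latter is an easily checked certificate that $\alpha>k$.

Suppose now that $\alpha\ge4k$. Let $w$ equal $1/\sqrt\alpha$ on a maximum independent set and zero elsewhere. Since $\delta\le1$, we have $\epsilon^2<(1+\delta)(1-\delta/(4k))$. For $\|\Delta\|_C\le\epsilon$, the Cauchy–Schwarz inequality gives

$$|w^H\Delta w|^2\le\epsilon^2\sum_{i,j}\frac{|w_i|^2|w_j|^2}{c_{ij}}=\epsilon^2\,\frac{1+\delta/\alpha}{1+\delta}<1-\Big(\frac\delta{4k}\Big)^2.$$

Hence $f(w)>0$. This proves both hardness claims.

ii) Let $q$ be the exponent conjugate to $p$. Given a Hermitian matrix $H$ of order $M$, take $\epsilon=1$, $B=\beta I$ and $A=\beta I-H$, where $\beta>\max\{M,\lambda_{\max}\{H\}\}$. Every mismatch has spectral norm at most $M$, so the PSD constraint is redundant. Hölder's inequality, which is attained by a Hermitian mismatch, gives $f(w)=\beta\|w\|^2-\|w\|_q^2$. Therefore

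$$\mathrm{SINR}^\star>1\iff\max_{\|w\|_q=1}w^HHw>1.\tag{20}$$

For $p=\infty$ and $k\ge2$, let $H$ be $k/(k-1)$ times the adjacency matrix of the complementary graph. By the Motzkin–Straus theorem, the maximum in (20) is $(1-1/\alpha)k/(k-1)$. It exceeds one exactly when $\alpha>k$.

For finite $p$, take $H=GG^H/\theta^2$. By duality of norms, (20) then asks whether $\max_{\|x\|=1}\|Gx\|_p>\theta$. Hardness of this operator norm is known for several exponents [21], [22], and Gaussian embeddings are used for a related purpose in [22]. We give one reduction that covers all finite $p\ne2$ over $\mathbb C$.

The identity

$$2|x_i|^2|x_j|^2=\big(\sqrt2\operatorname{Re}\bar x_ix_j\big)^2+\big(\sqrt2\operatorname{Im}\bar x_ix_j\big)^2$$

provides Hermitian matrices $T_1,\dots,T_{n^2}$ of spectral norm at most one, some possibly zero, with the following property. On the unit sphere, $\sum_j(x^HT_jx)^2$ equals $\psi(x)$ if $p<2$ and $1-\psi(x)$ if $p>2$. The first case uses the vertices and edges, and the second uses the non-edges.

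Put $h=n^{-3}$ and $c_p=p(p-2)/4$. For unit $x$, Taylor expansion gives

$$\nu(x)\triangleq\sum_{j}\sum_\pm\big\|(I\pm hT_j)^{1/2}x\big\|^p=2n^2+c_ph^2\sum_j(x^HT_jx)^2+O(n^{-10}).$$

By (19),

$$\max_{\|x\|=1}\nu(x)=2n^2+\max\{c_p,0\}h^2-\frac{|c_p|h^2}\alpha+O(n^{-10}).$$

For large $n$, the cases $\alpha\le k$ and $\alpha>k$ are thus separated by a known interval of length at least $|c_p|n^{-8}/2$.

We now use the Gaussian form of Dvoretzky's theorem [23]. For fixed $p<\infty$, let $N$ be a sufficiently large polynomial in $n/\zeta$. With probability at least $2/3$, a complex Gaussian $N\times n$ matrix $G_0$, scaled so that its first column has unit $\ell_p$ norm, satisfies

$$(1-\zeta)\|x\|^p\le\|G_0x\|_p^p\le(1+\zeta)\|x\|^p\quad\text{for all }x.$$

Take $\zeta=n^{-11}$, and form $G$ by stacking the matrices $G_0(I\pm hT_j)^{1/2}$. Then $\|Gx\|_p^p=\nu(x)+O(n^{-9})$ on the unit sphere. Choose $\theta$ so that $\theta^p$ is near the middle of the separating interval. Rounding all entries to polynomially many bits preserves the separation. This is a randomized polynomial time reduction from the independent set problem. ∎
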